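\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\back}{\backslash}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The distinguished spectrum of $\Sp_{4n}$]{The distinguished automorphic spectrum of $\Sp_{4n}$ with respect to $\Sp_{2n}\times\Sp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove the conjecture of Lapid and Offen that decomposes the $\Sp_{2n}\times\Sp_{2n}$-distinguished automorphic spectrum of $\Sp_{4n}$ in terms of the discrete distinguished spectra of Levi subgroups. We then determine the discrete distinguished spectrum for a large class of Arthur parameters, which covers all the representations supported on the Borel subgroup. We also show that a local obstruction appears outside this class.
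\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a number field, $\BA$ be its ring of adeles, and $G_N=\Sp_{2N}$. Let $H_n=\Sp_{2n}\times\Sp_{2n}$ be the centralizer in $G_{2n}$ of an involution $\epsilon$ of trace zero. We write $[Y]=Y(F)\back Y(\BA)$. By a pseudo-Eisenstein series we mean a finite sum of series $\theta_\Phi(g)=\sum_{\gamma\in P(F)\back G_N(F)}\Phi(\gamma g)$ attached to cuspidal data. Here $\Phi$ is $K$-finite, and its Mellin transform $\Phi(\lambda)$ is entire and rapidly decreasing on vertical tubes. Let $\CJ_n$ be the space of pseudo-Eisenstein series $f$ on $[G_{2n}]$ such that
$$\int_{[H_n]}f(hg)\,dh=0\quad\text{for all }g\in G_{2n}(\BA).$$
Following Lapid and Offen \cite{LO}, the distinguished spectrum $L^2_{dist}([G_{2n}])$ is the orthogonal complement of $\CJ_n$ in $L^2([G_{2n}])$. We say a subrepresentation is distinguished if it lies in this space. By a theorem of Ash, Ginzburg and Rallis \cite{AGR}, no cuspidal representation is distinguished.

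For the pair $(\GL_{2n},\Sp_{2n})$, the distinguished spectrum was determined in \cite{LO} using the work of Jacquet--Rallis, Offen and Yamana \cite{JR}, \cite{Of}, \cite{Y}. Its discrete part consists of the Speh representations of even length. For the pair $(G_{2n},H_n)$, Lapid and Offen proved an upper bound in terms of cuspidal supports. They also proved a lower bound, given by the residual representations of Ginzburg, Rallis and Soudry \cite{GRS}. They conjectured that $L^2_{dist}$ has a Langlands type decomposition in terms of the discrete distinguished spectra of Levi subgroups. For the discrete part itself, they had no conjectural description. Later Wang and Xin \cite{WX} proved an analogous upper bound for $(\mathrm{U}_{2n},\Sp_{2n})$.

In this paper, we will prove the decomposition, and we will compute the discrete part for a large class of parameters.

\subsection{The main results}

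\begin{thm}\label{main}
The space $L^2_{dist}([G_{2n}])$ is the part of the Langlands decomposition of $L^2([G_{2n}])$ attached to the discrete data
$$\delta_1\otimes\cdots\otimes\delta_k\otimes\pi_0\quad\text{on}\quad \GL_{2n_1}\times\cdots\times\GL_{2n_k}\times G_{2n_0},$$
where every $\delta_i$ is a Speh representation of even length and $\pi_0\subset L^2_{disc}([G_{2n_0}])$ is distinguished.
\end{thm}

In other words, the data are those distinguished, factor by factor, by $\Sp_{2n_1}\times\cdots\times\Sp_{2n_k}\times H_{n_0}$.

We now turn to the discrete part. By \cite[Theorem 1.5.2]{A3}, an irreducible $\pi\subset L^2_{disc}([G_N])$ has a parameter $\psi=\boxplus_i\,\tau_i\boxtimes S_{b_i}$, which describes almost all of its Satake parameters. The pairs $(\tau_i,b_i)$ are distinct. Each $\tau_i$ is a self-dual cuspidal representation of a general linear group, orthogonal if $b_i$ is odd and symplectic if $b_i$ is even. We consider the following condition.
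\begin{itemize}
\item[$(*)$] If $b_i\equiv2\pmod4$, then $\tau_i$ occurs in no other summand and $L(1/2,\tau_i)\neq0$.
\end{itemize}

\begin{thm}\label{discrete}
Let $\pi\subset L^2_{disc}([G_{2n}])$ be irreducible, and assume that its parameter satisfies $(*)$. Then $\pi$ is distinguished if and only if its cuspidal support lies in the Siegel Levi subgroup and, for every orthogonal $\tau$,
\begin{equation}\label{parity}
\sum_{i:\,\tau_i=\tau}(-1)^{(b_i-1)/2}=\begin{cases}1&\text{if }\tau=\one,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

If $\pi$ is supported on the Borel subgroup, then all the $\tau_i$ are quadratic characters and $(*)$ is empty. Hence such a $\pi$ is distinguished if and only if \eqref{parity} holds, whatever its local components are. This fails for general parameters.

\begin{thm}\label{example}
Let $\tau$ be a cuspidal representation of $\mathrm{PGL}_2(\BA)$ that is supercuspidal at two finite places and satisfies $L(1/2,\tau)\neq0$. Then $L^2_{disc}([\Sp_{12}])$ contains a representation with parameter $\tau\boxtimes S_4\boxplus\tau\boxtimes S_2\boxplus\one$, supported in the Siegel Levi subgroup, that is not distinguished.
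\end{thm}

We now explain the proofs. Let $\CA_n$ be the space of all automorphic forms on $G_{2n}(\BA)$ that are orthogonal to $\CJ_n$. If a meromorphic family of Eisenstein series lies in $\CA_n$, then so do its Laurent coefficients. The key statement is the following.

\begin{prop}\label{induction}
Let $V\subset\CA_{n-m}$ be a subrepresentation with an infinitesimal character, and let $\delta$ be a Speh representation of $\GL_{2m}(\BA)$ of even length. Then the Eisenstein series induced from $\delta|\det|^s\otimes V$ lie in $\CA_n$.
\end{prop}

To prove it, we unfold the period along the $H_n$-orbits on a Grassmannian, as in \cite{JR}, \cite{JLR}, \cite{LO}. An archimedean multiplier removes all the orbits but one, and the remaining orbit gives a period on the Levi subgroup. Multipliers were used for a similar purpose in \cite{BLZZ}. We recover the period on the Levi subgroup by degenerating $H_n$. This is an adelic form of the classical passage from a Poisson transform to an intertwining operator \cite{OS}.

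For Theorem \ref{discrete}, we write $\pi$ as an iterated residue of Eisenstein series induced from Speh representations, following an idea of M\oe glin \cite{Mo}. Some of these Speh representations have odd length. We show that \eqref{parity} allows us to trade them, two at a time, for Speh representations of even length.

\begin{rmk}
Theorems \ref{main} and \ref{example} do not use \cite{A3}. Theorem \ref{discrete} uses it only for the existence of $\psi$, and is subject to the same hypotheses as that result. We do not determine the discrete distinguished spectrum when $(*)$ fails.
\end{rmk}

\begin{rmk}
One may also allow sections $\Phi(\lambda)$ that are holomorphic only on a tube of large radius $R$. The proofs still apply, except that in Proposition \ref{induction} the radius used on the Levi subgroup must be decreased by a constant depending on $n$. In particular, Theorems \ref{discrete} and \ref{example} hold for every large $R$.
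\end{rmk}

\subsection{The relation with the relative Langlands program}
The dual group of $G_{2n}/H_n$ is $\Sp_{2n}(\BC)$, and the conjectures of \cite{SV} concern the parameters $\psi'\otimes S_2\boxplus\one$ with $\psi'$ an Arthur parameter. Condition \eqref{parity} only asks that the cuspidal support of $\pi$ have this shape, and $\psi'$ need not be of Arthur type. For example, $S_{11}\boxplus S_5\boxplus S_1$ satisfies \eqref{parity} but comes from no Arthur parameter $\psi'$. Such representations enter the distinguished spectrum as Laurent coefficients of the distinguished families of Eisenstein series.

\subsection{Organization of the paper}
In Section 2, we will prove Proposition \ref{induction} and Theorem \ref{main}. In Section 3, we will deduce Theorem \ref{discrete} from a description of the residual spectrum (Proposition \ref{structure}), which will be proved in Section 4. In Section 5, we will prove Theorem \ref{example}.

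\section{The proof of the decomposition}

A \emph{letter} is a representation $\tau[x]=\tau|\det|^x$, where $x\in\BC$ and $\tau$ is a cuspidal representation of some $\GL_d(\BA)$ whose central character is trivial on $\BR_{>0}$. A \emph{word} of an automorphic form on $G_N$ or $\GL_N$ is a sequence of letters whose tensor product occurs, possibly with logarithmic terms, in one of its normalized constant terms. A \emph{prefix} is the multiset of letters of an initial part of a word. We say a form on $G_N$ is of \emph{Siegel type} if its cuspidal support lies in the Siegel Levi subgroup. Every nonzero form of Siegel type has a word.

\subsection{The unfolding}
Let $G=G_{2n}=\Sp(W)$ and $H=H_n$, and let $X$ be the conjugacy class of $\epsilon$. We say a word is \emph{admissible} if its letters can be partitioned into
\begin{itemize}
\item single letters $\tau[-1/2]$, and
\item pairs $(\sigma[y],\sigma[y+1])$ or $(\sigma[y],\sigma^\vee[-y-1])$, occurring in this order.
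\end{itemize}

\begin{lem}\label{unfold}
Every form in $\CA_n$ is of Siegel type, and all its words are admissible.
\end{lem}

\begin{proof}
This is essentially the upper bound of \cite{LO}. We recall the argument because we need its details. Let $\Phi$ be attached to a cuspidal datum on $P=MU_P$. The series $\sum_\gamma|\Phi(\gamma g)|$ is bounded, so we can unfold:
\begin{equation}\label{orbits}
\int_{[H]}\theta_\Phi(h)\,dh=\sum_{x\in P(F)\back X(F)}I_x(\Phi),\qquad I_x(\Phi)=\int_{P_x(F)\back G_x(\BA)}\Phi(h\eta_x)\,dh.
\end{equation}
Here $x=\eta_x\epsilon\eta_x^{-1}$, and subscripts denote centralizers. By \cite[Section 3]{LO}, there are two possibilities. Either the projection to $M$ of the unipotent radical of $P_x$ contains the unipotent radical of a proper parabolic subgroup, and then $I_x=0$; or we can choose $x$ to normalize $M$, and then $P_x=M_x(U_P)_x$.

In the second case, $I_x$ contains a cuspidal period over $M_x$. It vanishes by \cite{AGR} if $M$ has a symplectic factor. So let $M=\prod_i\GL(W_i)$. Then $x$ permutes the spaces $W_i$ and their duals $W_{-i}$. The period vanishes if $xW_i=W_{-i}$ for some $i$ \cite{JR}. It also vanishes if $xW_i=W_i$, $\dim W_i\geq2$ and $\mathrm{tr}(x|W_i)\neq0$ \cite[Proposition 2.1]{FJ}.

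Now integrate over the $x$-fixed part of the center of $M$. This shows that $I_x(\Phi)$ only depends on the restriction of $\Phi(\lambda)$ to the affine space $\rho_x+\{\lambda:x\lambda=-\lambda\}$. Here $\rho_x$ is the exponent of $\delta_{P_x}\delta_P^{-1/2}$, that is,
$$\rho_x=\frac12\sum_{\beta>0,\ x\beta=\beta}\mathrm{tr}(x|\mathfrak g_\beta)\,\beta.$$
Since $\mathfrak g=\mathrm{Sym}^2W$, the remaining orbits impose the following conditions.
\begin{enumerate}
\item If $xW_i=W_{-j}$ with $i<j$, the two cuspidal representations are equal and $\lambda_i-\lambda_j=1$.
\item If $xW_i=W_j$ with $i<j$, they are dual and $\lambda_i+\lambda_j=1$.
\item If $xW_i=W_i$ and $\dim W_i\geq2$, then $\lambda_i=1/2$.
\item If $x$ acts on a line $W_i$ by the sign $e_i$, the character is trivial and $\lambda_i=e_ih_i$. Here $h_i=\sum_{j\geq i}e_j$, the sum being over the indices of this last type.
\end{enumerate}
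As $\mathrm{tr}(x)=0$, the $h_i$ form a closed walk on $\BZ$. Match each step with an opposite step along the same edge. Then matched indices satisfy $\lambda_i+\lambda_j=1$. Thus the period only depends on the restriction of $\Phi$ to finitely many affine spaces, whose points are dual to admissible words.

Suppose that $\varphi$ is not of Siegel type or has a word that is not admissible. Then some $\Phi$ vanishing on these affine spaces pairs nontrivially with a constant term of $\varphi$. Since $\theta_\Phi\in\CJ_n$, we get $\varphi\notin\CA_n$.
\end{proof}

\subsection{The multipliers}
Let $Q=LU$ be the stabilizer of an isotropic subspace $W'$ of dimension $2m$, so that $L=\GL_{2m}\times G_{2n-2m}$. Conjugating $H$ by $G(F)$ does not change $\CJ_n$. Hence we may assume that $\epsilon W'$ is the $L$-stable dual of $W'$. Then $QH$ is open in $G$ and
$$Q\cap H=L_H:=\Sp_{2m}\times H_{n-m}.$$

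We write an infinitesimal character of $L$ as $\nu=(\nu_a,\nu_b)$. The index $a$ runs over the coordinates of $\GL_{2m}$, and $b$ over those of $G_{2n-2m}$, at all the embeddings $F\to\BC$. Let $\mathbf W$ and $\mathbf W_L$ be the corresponding absolute Weyl groups. For an entire function $D$, we define the $\mathbf W_L$-invariant function
$$q_D(\nu)=\prod_{a,b,\pm}D(\nu_a\pm\nu_b)\prod_{a,a'}D(\nu_a+\nu_{a'}).$$
Such a function acts on sections attached to $M\subset L$, through their infinitesimal characters. We write $\theta^Q_\Phi$ for the sum of $\Phi$ over $P(F)\back Q(F)$. We write $W(M;L)$ for the set of Weyl elements that take $M$ into $L$ and have minimal length modulo the Weyl group of $L$.

\begin{lem}\label{multiplier}
Given finitely many cuspidal data, there is a finite set $C\subset\BC$ such that the following hold, whenever $D$ vanishes on $C$ and $q$ is an entire $\mathbf W_L$-invariant multiple of $q_D$.
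\begin{enumerate}
\item If $M\subset L$ and $q\Phi$ is rapidly decreasing on vertical tubes, then
$$\int_{[H]}\theta_{q\Phi}(hg)\,dh=\int_{L_H(F)\back H(\BA)}\theta^Q_{q\Phi}(hg)\,dh.$$
\item Let $z(\nu)=\sum_{w\in\mathbf W_L\back\mathbf W}q(w\nu)$. If $\nu$ is the infinitesimal character of a twist of one of the data on $M$, then $z(\nu)=\sum_{w\in W(M;L)}q(w\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $\nu$ in the block $W_i$ are of the form $\lambda_i$ plus a constant. Suppose that $x$ contributes to \eqref{orbits} and is not in the open $Q$-orbit. Then some block $W_i\subset W'$ is not sent to the dual of a block of $W'$. By the list above, one of the linear forms occurring in $q_D$ is constant on the affine space of $x$. We put this constant in $C$. The other orbits fill the open $Q$-orbit, which proves (1).

A coset in $\mathbf W_L\back\mathbf W$ is a choice of $2m$ coordinates with signs at each embedding. It comes from $W(M;L)$ exactly when it selects whole general linear blocks, each with one sign, in the same way at all the embeddings. For any other coset, one of the linear forms occurring in $q_D(w\nu)$ is independent of $\lambda$. Adding these constants to $C$ proves (2).
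\end{proof}

\subsection{The proof of Proposition \ref{induction}}
Let $f\in\CJ_n$. We write $f=\theta_\Phi$, suppressing a finite sum over cuspidal data.

Let $z$ be an entire $\mathbf W$-invariant function that is rapidly decreasing on vertical tubes. We claim that $\theta_{z\Phi}\in\CJ_n$. Indeed, the sections that define elements of $\CJ_n$ form a closed space that is stable under $K$-finite test functions. If $z$ is of Paley--Wiener type, the claim then follows from Arthur's multiplier theorem \cite[Theorem III.4.2]{A2}. A general $z$ is a limit of such functions, uniformly on tubes, as one sees by truncating its Fourier transform.

On a fixed finite set of $K$-types, the rank one cuspidal intertwining operators are quotients of entire functions of finite order \cite{Mu}. We choose $D=D_1D_2\neq0$ of finite order. The factor $D_1$ vanishes on $C$, and $q_{D_2}$ cancels the poles of the rank one operators attached to all the roots outside $L$. Let
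$$q(\nu)=q_D(\nu)\exp\Big(\sum_a\nu_a^{4r+2}+\sum_b\nu_b^{4r+2}\Big),\qquad \CF=\sum_{w\in W(M;L)}\theta^Q_{qM(w)\Phi}.$$
For large $r$, all the sections $qM(w)\Phi$ are entire and rapidly decreasing on vertical tubes. If two such sections differ by a rank one intertwining operator, they define the same pseudo-Eisenstein series. To see this, shift the contour in the inner product formula \cite[II.2.1]{MW2} on the rank one Levi subgroup. Factoring $w$ and using Lemma \ref{multiplier}(2), we get
$$\sum_{\gamma\in Q(F)\back G(F)}\CF(\gamma g)=\theta_{z\Phi}(g),$$
and the right hand side lies in $\CJ_n$.

Let $A_L\simeq\BR_{>0}$ be the usual central subgroup of $L(\BA)$. Left translation of $\CF$ by $c\in A_L$ multiplies $q$ by an exponential, so the same applies to all these translates. Lemma \ref{multiplier}(1) gives
\begin{equation}\label{open}
\int_{L_H(F)\back H(\BA)}\CF(chg)\,dh=0\qquad(c\in A_L,\ g\in G(\BA)).
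\end{equation}
Write $\delta_Q=|\det|^{2\rho}$. For a large real number $t$, we put
$$\CF_t(g)=\int_{A_L}\CF(cg)|\det c|^{-t-\rho}dc,\qquad \Lambda(g)=\int_{[L_H]}\CF_t(lg)\,dl.$$
Let $e\in\wedge^{2m}W$ be the Pl\"ucker vector of $W'$, and write $eg$ for $g^{-1}e$. The Pfaffian of the alternating form $\langle\cdot,\epsilon\,\cdot\rangle$ defines an $H$-invariant linear form $\Pf$ on $\wedge^{2m}W$, and we normalize it by $\Pf(e)=1$. The map $h\mapsto eh$ is a closed embedding of $L_H\back H$. Since $\CF_t$ is bounded on $L(\BA)^1K$, we have $|\Lambda(g)|\ll\|eg\|^{-t-\rho}$. Hence \eqref{open} implies that the absolutely convergent integral
\begin{equation}\label{poisson}
\int_{L_H(\BA)\back H(\BA)}\Lambda(hg)\,dh
\end{equation}
vanishes for all $g$. Let $\bar Q=L\bar U$ be the opposite parabolic subgroup.

\begin{lem}
We have $\int_{\bar U(\BA)}\Lambda(\bar ug)\,d\bar u=0$ for all $g\in G(\BA)$.
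\end{lem}

\begin{proof}
Let $S$ be a large finite set of places. Almost every $\bar u\in\bar U(F_S)$ lies in $Ul(\bar u)H$ for a unique $l(\bar u)\in L/L_H$, and $|\det l(\bar u)|=|\Pf(e\bar u)|^{-1}$. The integral over $(L_H\back H)(F_S)$ in \eqref{poisson} is
$$\int_{\bar U(F_S)}\Lambda(l(\bar u)^{-1}\bar ug)\,\delta_Q(l(\bar u))\,d\bar u.$$
Let $Z$ be the center of $\GL_{2m}$, and choose an element of $Z(F_S)$ that contracts $\bar U$ at every place in $S$. Let $c$ run through a sequence of its powers that tends to $1$ in the compact group $Z(F)A_L\back Z(\BA)$. We replace $g$ by $cg$ and $\bar u$ by $\bar u_c=c\bar uc^{-1}$. Up to a nonzero factor depending only on $c$, the integrand becomes
$$|\det c|^{-t-\rho}\,\Lambda(c\,l(\bar u_c)^{-1}\bar ug)\,\delta_Q(l(\bar u_c)).$$
This converges pointwise to $\Lambda(\bar ug)$. Conjugation by $c$ does not increase the coordinates of $e\bar u$, so $|\Pf(e\bar u_c)|\ll\|e\bar u\|$. Hence the integrand is bounded by a multiple of
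$$|\Pf(e\bar u_c)|^{t-\rho}\,\|e\bar u\|^{-t-\rho}\ll\|e\bar u\|^{-2\rho},$$
which is integrable. The places outside $S$ contribute the integrable factor $\|eh\|^{-t-\rho}$. By dominated convergence,
$$\int_{\bar U(F_S)}\int_{(L_H\back H)(\BA^S)}\Lambda(\bar uhg)\,dh\,d\bar u=0.$$
We give volume one to the integral points outside $S$, and we let $S$ grow. The same majorant shows that the contribution of the non-integral $h$ tends to zero. This proves the lemma.
\end{proof}

By the lemma, all the $L_H$-periods of $\CF'_t(g)=\int_{\bar U(\BA)}\CF_t(\bar ug)\,d\bar u$ vanish. By the cocycle relation, $\CF'_t$ is given by the same formula as $\CF_t$, with $\bar Q$ in place of $Q$. In particular, for $k\in K$, the function $l\mapsto\CF'_t(lk)$ is a pseudo-Eisenstein series on $L(\BA)^1$.

Its $H_{n-m}$-periods are pseudo-Eisenstein series on $\GL_{2m}$ with vanishing symplectic periods. By the theorem of \cite[Section 7]{LO} recalled in the introduction, they are orthogonal to every Speh representation $\delta'$ of even length. Equivalently, the pairing of $\CF'_t(\cdot\,k)$ with a vector of $\delta'$ lies in $\CJ_{n-m}$. Hence $\CF'_t$ pairs to zero with every $\Psi\in\mathrm{Ind}_{\bar Q}^G(\delta'|\det|^{-t}\otimes V)$.

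By the formula for the constant terms of an Eisenstein series \cite[II.1.7]{MW2}, this pairing equals $\int_{[G]}f\cdot E(\Psi)$ times the value of $q$ at the dual infinitesimal character. This value is not identically zero in $t$, because every linear form occurring in $q_D$ depends on $t$. Thus $f$ pairs to zero with the whole meromorphic family. Since $\bar Q$ is conjugate to $Q$ and $\CJ_n$ is stable under complex conjugation, taking $\delta'=\delta^\vee$ proves Proposition \ref{induction}.

\subsection{The proof of Theorem \ref{main}}
We first prove a converse to Proposition \ref{induction}. Let $C_\infty$ be the union of the sets $\pm C$ over all the cuspidal data. It is countable.

\begin{lem}\label{converse}
Let $\varphi\in\CA_n$, and let $\Psi$ be the component of the constant term $\varphi_Q$ with generalized infinitesimal character $\nu$. Assume that none of the numbers $\nu_a\pm\nu_b$, $\nu_a+\nu_{a'}$ lies in $C_\infty$. Then, as a function of the variable in $G_{2n-2m}(\BA)$, the form $\Psi$ lies in $\CA_{n-m}$.
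\end{lem}

\begin{proof}
Let $\CF$ be a $K$-finite function on $U(\BA)L(F)\back G(\BA)$ such that each $\CF(\cdot\,k)$ is a sum of products $f_1\otimes f_0$, with $f_1$ a pseudo-Eisenstein series on $\GL_{2m}$ and $f_0\in\CJ_{n-m}$. Let $D$ be the polynomial with roots $C$. Then $q_D$ belongs to the center of the enveloping algebra of $L$, so $q_D\CF$ is of the same form, and its $L_H$-periods vanish. By Lemma \ref{multiplier}(1), the sum of $q_D\CF$ over $Q(F)\back G(F)$ lies in $\CJ_n$. Hence $\varphi_Q$ pairs to zero with all the functions $q_D\CF$. The lemma follows because the transpose of $q_D$ is invertible on the generalized eigenspace of $\nu$.
\end{proof}

We fix a level and a finite set of $K$-types. The projection onto $L^2_{dist}$ commutes with the center of the enveloping algebra, so it decomposes over the joint spectrum of this center. Each fiber consists of finite sums $\varphi=\sum_jE(\Psi_j,\lambda_j)$ of unitary Eisenstein series induced from discrete data, where we take one $\lambda_j$ in each Weyl orbit. Using a countable dense subset of $\CJ_n$, we see that almost every fiber of $L^2_{dist}$ consists of the sums $\varphi$ that lie in $\CA_n$. We may also assume that each $\lambda_j$ avoids any given countable union of affine hyperplanes.

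By repeated use of Proposition \ref{induction}, the Eisenstein series attached to the data in the theorem lie in $\CA_n$.

Conversely, assume that $\varphi\in\CA_n$. As $\lambda_j$ is general, $\Psi_j$ is a component of a constant term of $\varphi$. In an admissible word of this component, the letters of a factor $\delta_i$ can only be paired among themselves. Hence every $\delta_i$ has even length, by Lemma \ref{unfold}. We now apply Lemma \ref{converse} with $m=n_1+\cdots+n_k$. It shows that the symplectic part of $\Psi_j$ lies in $\CA_{n_0}$. This finishes the proof of Theorem \ref{main}.

\section{The proof of Theorem \ref{discrete}}

From now on all the letters $\tau[x]$ have $\tau$ self-dual, with $x\in\BZ$ if $\tau$ is orthogonal and $x\in\frac12+\BZ$ if $\tau$ is symplectic. For a multiset $p$ of letters, $p^\vee$ is obtained by changing the signs of the exponents.

A \emph{segment} is a word $\Delta=\tau[u,v]=(\tau[u],\tau[u+1],\dots,\tau[v])$. Its center is $(u+v)/2$. It is the only word of a twisted Speh representation $Z(\Delta)$. Two segments are \emph{linked} if their union is a segment different from both.

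The \emph{blocks} of a parameter are the pairs $(\tau_i,(b_i-1)/2)$. Let $V_B$ be the space of square-integrable automorphic forms of Siegel type whose set of blocks is $B$. By \cite{JS}, every word $p$ of such a form satisfies
\begin{equation}\label{support}
p+p^\vee+\one[0]=\sum_{(\tau,a)\in B}\tau[-a,a].
\end{equation}
For $G_0$ we have $B=\{(\one,0)\}$ and $V_B=\BC$.

By \eqref{support}, condition \eqref{parity} says that $\sum_{\tau[x]\in p}(-1)^x=0$ for every orthogonal $\tau$. This holds if $p$ is admissible. Hence Lemma \ref{unfold} proves the necessity in Theorem \ref{discrete}, and it remains to prove the sufficiency.

\subsection{Eisenstein series}
\begin{lem}\label{leading}
Let $\varphi$ be a nonzero automorphic form.
\begin{enumerate}
\item On $\GL_N$, the form $\varphi$ has a word $\Gamma_1\cdots\Gamma_k$, where the $\Gamma_i$ are segments with non-increasing centers. We can take $k\geq2$ unless $\varphi$ is square-integrable modulo the center.
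\item On $G_N$, if $\varphi$ is of Siegel type and not square-integrable, then it has a word $\Gamma_1\cdots\Gamma_kp_0$ with $k\geq1$. Here the $\Gamma_i$ are segments with nonnegative centers, and $p_0$ is a word of a square-integrable form.
\end{enumerate}
\end{lem}

\begin{proof}
We use the extremal exponent argument of Langlands; see also \cite{Fr}. View the exponents of a word as a vector $\lambda\in\BR^N$, and let $\lambda_+$ be the closest point of the closed positive chamber. Then $\lambda_+-\lambda$ is a positive combination of simple roots orthogonal to $\lambda_+$. Let $M_\lambda$ be the standard Levi subgroup generated by these roots and the Levi subgroup of the word. Choose a word with $\|\lambda_+\|$ maximal, and then with $M_\lambda$ minimal.

Consider the component of the constant term along $M_\lambda$ with central exponent $\lambda_+$. Each of its words $\mu$ satisfies $\langle\mu_+,\lambda_+\rangle\geq\langle\mu,\lambda_+\rangle=\|\lambda_+\|^2$. Hence $\mu_+=\lambda_+$ and $M_\mu=M_\lambda$. By \cite[I.4.11]{MW2}, the component is square-integrable modulo the center. Its general linear factors are Speh representations by \cite{MW1}.
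\end{proof}

We write $E(\Delta_1\times\cdots\times\Delta_k\rtimes V)$ for the Eisenstein series induced from $\bigotimes_iZ(\Delta_i)|\det|^{s_i}\otimes V$, with holomorphic sections. We omit $V$ for general linear groups. All the statements about poles and values refer to the point $s=0$.

We will often use the following principle. The poles lie on the hyperplanes $s_i=0$, $s_i-s_j=0$ and $s_i+s_j=0$, where $i<j$. Their orders are at most those of $E(\Delta_i\rtimes V)$, $E(\Delta_i\times\Delta_j)$ and $E(\Delta_i\times\Delta_j^\vee)$ respectively. Indeed, the singularities lie on root hyperplanes. At a general point of such a hyperplane, the functional equations for the other roots allow us to make the root simple, and then we can induce in stages.

\begin{lem}\label{GL}
Let $\Delta=\tau[u,v]$ and $\Delta'=\tau'[u',v']$. Let $M(\Delta,\Delta')$ be the global intertwining operator from $\Delta\times\Delta'$ to $\Delta'\times\Delta$.
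\begin{enumerate}
\item $M(\Delta,\Delta')$ is holomorphic in each of the following cases:
\begin{itemize}
\item $v\geq v'$, and $\Delta'$ contains neither $\tau[u]$ nor $\tau[u-1]$;
\item $u\geq u'$, and $\Delta$ contains neither $\tau'[v']$ nor $\tau'[v'+1]$;
\item $u=1/2$, $\Delta'=\one[1,v']$ and $L(1/2,\tau)\neq0$.
\end{itemize}
\item If the segments are not linked and $u+v\geq u'+v'$, then $E(\Delta\times\Delta')$ is holomorphic.
\item If $\tau=\tau'$ and $u=v'+1$, then $E(\Delta\times\Delta')$ has a simple pole, and its residues span $Z(\tau[u',v])$.
\item If $u<x<v$, then every value of $E(\tau[u,v]\times\tau[x])$ is a residue of $E(\tau[x,v]\times\tau[u,x])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a local field, consider the analogous segments built on unitary discrete series, with real endpoints. The normalized intertwining operator is holomorphic when $u>u'-1$ or $v>v'-1$ \cite[I.6.3]{MW1}. The local components of $\tau$ and $\tau'$ are induced from discrete series twisted by exponents in $(-1/2,1/2)$. So the normalized operators are holomorphic in our three cases. Up to $\varepsilon$-factors, the normalizing factor at $s=s_1-s_2$ is
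\begin{equation}\label{factor}
\prod_{y=u'}^{v'}\frac{L(s+u-y,\tau\times\tau')}{L(s+v+1-y,\tau\times\tau')}=\prod_{y=u}^{v}\frac{L(s+y-v',\tau\times\tau')}{L(s+y+1-u',\tau\times\tau')}.
\end{equation}
We use the left side in the first case, and the right side in the other two. The numerators are then holomorphic and the denominators do not vanish.

(2) We may assume that $u+v>u'+v'$, since otherwise we are on the unitary axis. A nonzero polar coefficient has a word $\Gamma_1\cdots\Gamma_k$ as in Lemma \ref{leading}(1), and this word is a shuffle of $\Delta$ and $\Delta'$. We claim that the $\Gamma_i$ are just $\Delta$ and $\Delta'$.

If neither segment contains the other, each $\Gamma_i$ is a piece of one of them. The claim follows, since successive pieces have increasing centers. Otherwise, let $\tau[\alpha,\beta]$ be the larger segment, and use induction on the length of the smaller one. If $\Gamma_1$ begins with $\tau[\alpha]$, it must end with $\tau[\beta]$, or else a later segment has a larger center. The remaining letters then come in increasing order and form one segment. If $\Gamma_1$ does not begin with $\tau[\alpha]$, it is an initial piece of the smaller segment. By induction the rest of that segment is one of the later $\Gamma_i$, and it is empty by comparison of centers.

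Hence $\Gamma_1=\Delta$. But the part of the constant term with prefix $\Delta$ is the inducing section, which is holomorphic. This is a contradiction.

(3) This follows from the construction of $Z(\tau[u',v])$ as a multi-residue \cite{MW1}.

(4) Attach the variables $s_1,s_2,s_3$ to $\tau[x+1,v]$, $\tau[u,x]$, $\tau[x]$ respectively. By (2) and (3), the family
$$\mathcal E=(s_1-s_2)(s_1-s_3)E(\tau[x+1,v]\times\tau[x]\times\tau[u,x])$$
is holomorphic. By (1) and \eqref{factor}, we have $M(\tau[u,x],\tau[x])=(s_2-s_3)N$ with $N$ holomorphic. By the functional equation, the residue of $E(\tau[x+1,v]\times\tau[u,x]\times\tau[x])$ along $s_1=s_2$ is therefore the restriction of $\mathcal E\circ N$. By (3), every value of $E(\tau[u,v]\times\tau[x])$ is thus a value of $\mathcal E$. Restricting $\mathcal E$ to $s_1=s_3$ gives (4).
\end{proof}

Let $\Delta,\Delta'$ have positive centers. We say the ordered pair $(\Delta,\Delta')$ is \emph{regular} if $M(\Delta,\Delta')$ is holomorphic and $\Delta$ is linked with neither $\Delta'$ nor $\Delta'^\vee$. By Lemma \ref{GL}(2) and the functional equation, a regular pair produces no pole along $s_i\pm s_j=0$.

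We say $\Delta=\tau[u,v]$ is \emph{free} for $V\subset V_B$ if $u+v>0$ and there is no block $(\tau,a)\in B$ with $|u|\leq a\leq v$. In this case we let $R(\Delta,V)$ be the span of the residues of $E(\Delta\rtimes V)$.

\begin{defn}\label{presentation}
A presentation is a sequence of segments $\Delta_i=\tau_i[u_i,v_i]$, $1\leq i\leq k$, with nonzero spaces $V_k=\BC$ and $V_{i-1}=R(\Delta_i,V_i)$, such that the following hold.
\begin{enumerate}
\item Each $\Delta_i$ is free for $V_i$.
\item Either $u_i\leq1/2$, or $\Delta_i=\one[1,v_i]$ and no $\Delta_j$ with $j>i$ begins with $\one[0]$.
\item We have $v_1\leq\cdots\leq v_k$.
\end{enumerate}
\end{defn}

\begin{prop}\label{structure}
\begin{enumerate}
\item If $\Delta=\tau[u,v]$ is free for $V\subset V_B$, then $E(\Delta\rtimes V)$ has at most a simple pole, and its residue is square-integrable. If moreover $u\geq1$ and $(\tau,u-1)\notin B$, then there is no pole.
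\item Each $V_B$ is spanned by the spaces $V_0$ of presentations.
\end{enumerate}
\end{prop}

We will assume this proposition for the rest of this section. By \eqref{support}, passing from $V_i$ to $V_{i-1}$ adds the block $(\tau_i,v_i)$, and also $(\tau_i,-u_i)$ if $u_i\leq0$. We call these blocks the \emph{ends} of $\Delta_i$. The only block that can be removed is the initial block $(\one,0)$. In particular, at most one $u_i$ equals $1$.

\begin{lem}\label{swap}
If $(\Delta,\Delta')$ is regular and both segments are free for $V$, then every iterated residue in $R(\Delta,R(\Delta',V))$ lies in $R(\Delta',R(\Delta,V))$.
\end{lem}

\begin{proof}
By Proposition \ref{structure}(1), the family $s_1s_2E(\Delta\times\Delta'\rtimes V)$ is holomorphic. Restricting it to $s_2=0$, we see that its values span the first space. Now apply the functional equation for the holomorphic operator $M(\Delta,\Delta')$, and restrict to $s_1=0$.
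\end{proof}

\subsection{The proof of the sufficiency}
Assume that $(*)$ and \eqref{parity} hold. We need to show that $V_0\subset\CA_n$ for every presentation with this parameter.

We first remove the symplectic segments of odd length. By $(*)$, such a segment is of the form $\tau[1/2,v]$ with $L(1/2,\tau)\neq0$, and no other segment involves $\tau$. By Lemmas \ref{GL}(1) and \ref{swap}, we can move these segments to the end of the list, in any order. Let $V'$ be the iterated residue that they define. We claim that $V'$ is distinguished.

If all these segments have length one, $V'$ is the multi-residue at $(1/2,\dots,1/2)$ induced from distinct symplectic representations with nonzero central values. This is the representation of \cite{GRS}, and it is distinguished by the lower bound in \cite[Section 8]{LO}. Otherwise we may assume that $V'=R(\tau[1/2,v],V'')$ with $v\geq5/2$. The family
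$$(s_1-s_2)s_2E(\tau[3/2,v]\times\tau[1/2]\rtimes V'')$$
is holomorphic. Its restriction to $s_1=s_2$ shows that its values span $V'$. Its restriction to $s_2=0$ shows that they are Laurent coefficients of $E(\tau[3/2,v]\rtimes R(\tau[1/2],V''))$. The claim follows by induction from Proposition \ref{induction}.

We rename the other segments as $\Delta_1,\dots,\Delta_k$, and we put $V_k=V'$. Those of odd length are all orthogonal. We define lists of letters $X_0,\dots,X_k$, starting with the empty list $X_0$.
\begin{enumerate}
\item[(a)] If $\Delta_i$ has even length, then $X_i=X_{i-1}$.
\item[(b)] If $\Delta_i$ has odd length and $X_{i-1}$ contains a letter $\tau_i[x]$ with $v_i-x$ odd, then $X_i$ is obtained by removing one such letter.
\item[(c)] Otherwise, $X_i$ is obtained by adding the letter $\tau_i[v_i]$.
\end{enumerate}
For each $\tau$, the exponents of the letters $\tau[x]$ in $X_i$ have the same parity. The sum of their signs $(-1)^x$ is the sum of the signs of all the letters $\tau[x]$ of $\Delta_1,\dots,\Delta_i$. By \eqref{parity}, the list $X_k$ is empty.

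Suppose that $\xi=\tau[x]$ is added at step $j$, and let $i>j$. If $x\geq2$, then $x-1$ and $x$ lie in $[|u_j|,v_j]$. By freeness, neither $(\tau,x-1)$ nor $(\tau,x)$ is a block of $V_j$, so neither is an end of $\Delta_i$. If $x=1$, then $\Delta_j=\one[1]$, and the same conclusion about ends follows from Definition \ref{presentation}(1) and (2). Since $u_i\leq1\leq x\leq v_i$, both $(\xi,\Delta_i)$ and $(\Delta_i,\xi)$ are regular. Moreover, for $i\geq j$, the series $E(\xi\rtimes V_i)$ is holomorphic if $x\geq2$, and has at most a simple pole if $x=1$.

We order each $X_i$ by non-increasing exponents. The order among equal exponents does not matter, since the corresponding intertwining operators are unitary. Let $s_*$ be the variable of the letter $\one[1]$ if it is in the list, and let $s_*=1$ otherwise. The letters of $X_i$ are not linked with each other, so $s_*E(X_i\rtimes V_i)$ is holomorphic. Let $Y_i$ be the span of its values. This space has an infinitesimal character, and $Y_0=V_0$, $Y_k=V'$. It is enough to show that if $Y_i$ lies in the space $\CA$ of its group, then so does $Y_{i-1}$.

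Write $\Delta=\Delta_i=\tau[u,v]$ and $X=X_{i-1}$, and let $t$ be the variable of $\Delta$. The space $Y_{i-1}$ is spanned by the values of the holomorphic family
\begin{equation}\label{family}
s_*\,t\,E(X\times\Delta\rtimes V_i).
\end{equation}

In case (a), we set the variables of $X$ to zero. For general $t$, the functional equation moves $\Delta$ to the front, and we obtain an Eisenstein series $E(\Delta\rtimes Y_i)$. It lies in $\CA$ by Proposition \ref{induction}. Hence so does the value of \eqref{family} at $t=0$.

In case (b), we set the variable of the removed letter $\tau[x]$ equal to $t$, and the other variables of $X$ to zero. For general $t$, we obtain an Eisenstein series induced from $\Psi|\det|^t\otimes Y_i$, where $\Psi$ runs over the values of $E(\tau[u,v]\times\tau[x])$. Both $v-x$ and $x-u$ are odd. Hence $u<x<v$, and the segments $\tau[x,v]$ and $\tau[u,x]$ have even length. By Lemma \ref{GL}(4), our series is a residue of $E(\tau[x,v]\times\tau[u,x]\rtimes Y_i)$. This family lies in $\CA$, by two applications of Proposition \ref{induction}.

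In case (c), if $v=1$, then $\Delta=\one[1]$ and $Y_{i-1}=Y_i$. Assume that $v\geq2$. Write $X=X'\times X''$, where $X'$ consists of the letters with exponent $v$. By regularity, the values of \eqref{family} are values of $s_*tE(X'\times\Delta\times X''\rtimes V_i)$. The segment $\Delta^-=\tau[u,v-1]$ has even length and is free for $V_i$. Consider the family
$$s_*(s-t)\,t\,E(X'\times\tau[v]\times\Delta^-\times X''\rtimes V_i),$$
where $s$ and $t$ are now the variables of $\tau[v]$ and $\Delta^-$. It is holomorphic, for the following reasons.
\begin{itemize}
\item The list $X'\times\tau[v]\times X''$ is $X_i$.
\item By Lemma \ref{GL}(1), the pairs $(\xi,\Delta^-)$ with $\xi\in X'$ and $(\Delta^-,\xi)$ with $\xi\in X''$ are regular.
\item The letter $\tau[v]$ is not linked with $(\Delta^-)^\vee$.
\end{itemize}
Its restriction to $s=t$ shows that its values span a space containing $Y_{i-1}$. On the other hand, setting all the variables except $t$ to zero gives an Eisenstein series $E(\Delta^-\rtimes Y_i)$ for general $t$. This lies in $\CA$ by Proposition \ref{induction}. This finishes the proof of Theorem \ref{discrete}.

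\section{The proof of Proposition \ref{structure}}

Lemmas \ref{first} and \ref{span} below are versions of results of M\oe glin \cite{Mo}. We include proofs in the form that we need.

For a multiset $p$, let $e(p)$ be the number of its positive exponents minus the number of its negative exponents. For a segment, $e$ has the same sign as the center.

\begin{lem}\label{first}
Let $\varphi\in V_B$.
\begin{enumerate}
\item Every prefix of $\varphi$ is a sum of segments with negative centers.
\item Suppose that a word of $\varphi$ begins with $\tau[-x]$. Then $(\tau,x)\in B$. Put $\Delta=\tau[1-x,x]$ if $(\tau,x-1)\in B$, and $\Delta=\tau[x]$ otherwise. Then the component $\varphi_\Delta$ with prefix $\Delta^\vee$ of the constant term of $\varphi$ along the corresponding maximal parabolic subgroup is nonzero. It takes values in $Z(\Delta^\vee)\otimes V_{B'}$ for some $B'$, and $\Delta$ is free for $V_{B'}$.
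\end{enumerate}
\end{lem}

\begin{proof}
For (1), we apply Lemma \ref{leading}(1) to the general linear factor of a constant term. The segment $\Gamma_1$ has negative center because $\varphi$ is square-integrable, and hence so do the others.

For (2), consider the symplectic factors of the component with prefix $\tau[-x]$. If they are square-integrable, then \eqref{support} gives $(\tau,x)\in B$ and $(\tau,x-1)\notin B$.

Otherwise, Lemma \ref{leading}(2) gives a prefix $p=\tau[-x]+\Gamma_1+\cdots+\Gamma_k$ with $e(p)\geq-1$. By (1), $p$ is a single segment and all the $\Gamma_i$ have center zero. Hence $p=\tau[-x,x-1]$, and \eqref{support} shows that $(\tau,x)$ and $(\tau,x-1)$ lie in $B$. Consider the component with this prefix. If its symplectic factor were not square-integrable, the same argument would show that $p$ plus some segments of center zero is a segment, which is impossible. If its general linear factor were not square-integrable modulo the center, Lemma \ref{leading}(1) would give a prefix $\tau[y,x-1]$ with $y>-x$. This contradicts (1).

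In both cases the central exponent is nonzero, and the Casimir operator acts semisimply on square-integrable forms. So there are no logarithmic terms along the center. The freeness follows from \eqref{support}.
\end{proof}

Let $\Delta=\tau[u,v]$. The words of $E(\Delta\rtimes V)$ specialize at $s=0$ to shuffles of $\tau[u,c]$, $\tau[-v,-c-1]$ and a word of $V$, where $u-1\leq c\leq v$. Hence every prefix is of the form
\begin{equation}\label{prefix}
\tau[u,c]+\tau[-v,-c']+p_0,\qquad c'>c,
\end{equation}
where $p_0$ is a prefix of $V$ and each of the three parts may be empty. If $u+v>0$ and $V\subset V_B$, the last two parts are sums of segments with negative centers.

\subsection{The proof of the first part}
We use induction on the length of $\Delta$. Suppose that a polar coefficient is not square-integrable. By Lemma \ref{leading}(2), it has a word beginning with a segment $\Gamma$ of nonnegative center. We write $\Gamma$ as in \eqref{prefix}. The piece containing its last letter has nonnegative center, so this piece is $\tau[u,c]$. Thus $\Gamma=\tau[y,c]$ with $-c\leq y\leq u$.

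Suppose that $y<u$. The first letter of $\Gamma$ does not come from the second part of \eqref{prefix}, since $y=-v$ would force $c=v$. So it begins a word of $V$, and $(\tau,-y)\in B$ by Lemma \ref{first}. The segment $\tau[y,u-1]$ is a sum of segments with negative centers, so $-y\geq u$. We also have $-u<-y\leq c\leq v$. This contradicts the freeness of $\Delta$.

Hence $\Gamma=\tau[u,c]$ with $|u|\leq c\leq v$, and this prefix arises in only one way from \eqref{prefix}. The corresponding component of the constant term is $Z(\tau[u,c])\otimes E(\tau[c+1,v]\rtimes V)$. If $c=v$, it is holomorphic. If $c<v$, it is holomorphic by induction, because $\tau[c+1,v]$ is free and $(\tau,c)\notin B$. This is a contradiction.

So all the polar coefficients are square-integrable, and the Casimir operator acts on them semisimply. Its eigenvalue on the family has nonzero derivative at $s=0$, because $u+v>0$. Hence the pole is at most simple.

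Finally, if $u\geq1$, then $\Delta+\Delta^\vee=\tau[-v,v]-\tau[1-u,u-1]$. By \eqref{support}, a nonzero residue then requires $(\tau,u-1)\in B$. This proves Proposition \ref{structure}(1), and hence also Lemma \ref{swap}.

\subsection{The proof of the second part}
\begin{lem}\label{span}
On $G_N$ with $N>0$, the space $V_B$ is spanned by the spaces $R(\Delta,V_{B'})$, with $\Delta$ and $B'$ as in Lemma \ref{first}(2).
\end{lem}

\begin{proof}
Let $\varphi\in V_B$, and let $E(\Phi,s)$ be an Eisenstein series $E(\Delta\rtimes V_{B'})$. We will show that
\begin{equation}\label{adjoint}
\langle\mathrm{Res}_{s=0}E(\Phi,s),\varphi\rangle=C_\Delta\langle\Phi,\varphi_\Delta\rangle
\end{equation}
for a constant $C_\Delta\neq0$. By Lemma \ref{first}, a form orthogonal to all the residues then has no word, so it is zero.

Let $I^T(\varphi',\varphi)=\int\Lambda^T\varphi'\cdot\bar\varphi$ be the truncated inner product. Every automorphic form is a sum of Laurent coefficients of cuspidal Eisenstein series \cite{Fr}. Hence the Maass--Selberg formula \cite[Section 4]{A1} has the following two consequences, on $G_N$ and on its Levi subgroups.
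\begin{itemize}
\item $I^T(\varphi',\varphi)$ is an exponential polynomial in $T$. Its exponents are letter by letter sums of Weyl conjugates of the two cuspidal supports.
\item Its derivative along a simple coroot is a nonzero multiple of the truncated inner product of the constant terms along the corresponding maximal parabolic subgroup, taken at height $T$.
\end{itemize}
Thus $I^T(E(\Phi,s),\varphi)=\sum_\kappa P_\kappa(s,T)e^{\langle\kappa(s),T\rangle}$. Here $P_\kappa$ is meromorphic in $s$ and polynomial in $T$, and each $\kappa$ is a nonconstant affine function. Let $I_0^T(s)$ be the sum of the terms with $\kappa(0)=0$.

A derivative of $I_0^T(s)$ along a simple coroot only involves prefixes $p$ as in \eqref{prefix} for which $p^\vee$ is a prefix of $\varphi$. By Lemma \ref{first}(1), this implies $e(p)\geq1$. For our two types of $\Delta$, we have $e(\tau[u,c])\leq1$, with equality only when $c=v$. The other two parts of \eqref{prefix} have negative $e$ unless they are empty. Hence $p=\Delta$.

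So only one derivative is nonzero, and it only involves $\Phi$ and $\varphi_\Delta$. For two square-integrable forms, the purely polynomial part of $I^T$ is the inner product, since $I^T$ converges to it. Let $\varpi$ be the character $\det$ of the Levi subgroup. As no $\kappa$ vanishes identically, we obtain
$$I_0^T(s)=C_\Delta\,s^{-1}e^{s\varpi(T)}\langle\Phi,\varphi_\Delta\rangle.$$
The residue of the left hand side is the purely polynomial part of $I^T(\mathrm{Res}\,E(\Phi,s),\varphi)$. Since $\mathrm{Res}\,E(\Phi,s)$ is square-integrable by the first part, this proves \eqref{adjoint}.
\end{proof}

We now prove Proposition \ref{structure}(2) by induction on $N$. By Lemma \ref{span}, it is enough to consider a nonzero space $R(\Delta,V_0)$, where $V_0$ has a presentation $\Delta_1,\dots,\Delta_k$.

We first arrange conditions (1) and (2) of Definition \ref{presentation}. The sequence $\Delta,\Delta_1,\dots,\Delta_k$ satisfies them, unless $\Delta=\tau[x]$ and $(\tau,x-1)$ is an end of some $\Delta_j$. In that case $j$ is unique, and $(\tau,x)$ is not an end of any segment. Hence $(\tau[x],\Delta_i)$ is regular for $i<j$, and Lemma \ref{swap} moves $\tau[x]$ past $\Delta_1,\dots,\Delta_{j-1}$. These segments remain free when the block $(\tau,x-1)$ is replaced by $(\tau,x)$.

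It remains to merge $\tau[x]$ with $\Delta_j=\tau[u,v]$. We consider the series $E=E(\tau[x]\times\Delta_j\rtimes V_j)$. Neither $(\tau,x)$ nor $(\tau,x-1)$ is a block of $V_j$, so $E(\tau[x]\rtimes V_j)$ is holomorphic.

If $v=x-1$, then $(s_1-s_2)s_2E$ is holomorphic. Restricting it to $s_2=0$ and to $s_1=s_2$, we get
$$R(\tau[x],R(\Delta_j,V_j))\subset R(\tau[u,x],V_j).$$

If $-u=x-1$, then $x<v$, and $(s_1+s_2)s_2E$ is holomorphic. The operator $M(\tau[x],\Delta_j)$ is holomorphic by Lemma \ref{GL}(1). So is the operator from $\tau[x]\rtimes V_j$ to $\tau[-x]\rtimes V_j$. Indeed, no word of $V_j$ begins with $\tau[-x]$, so this operator gives a whole component of the constant term of $E(\tau[x]\rtimes V_j)$. Hence $E$ is an Eisenstein series $E(\Delta_j\times\tau[-x]\rtimes V_j)$ with a holomorphic section. Restricting to $s_1+s_2=0$ and using Lemma \ref{GL}(3), we get
$$R(\tau[x],R(\Delta_j,V_j))\subset R(\tau[-x,v],V_j).$$
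In both cases the new segment is free for $V_j$.

Lastly, we arrange condition (3). Suppose that $\Delta=\tau[u,v]$ is followed by $\Delta'=\tau'[u',v']$ with $v>v'$. If $\tau\neq\tau'$, the pair is regular by Lemma \ref{GL}(1). If $\tau=\tau'$, the freeness of $\Delta$ gives $u<-v'$. Then $\Delta'$ and $\Delta'^\vee$ lie in the interior of $\Delta$, and the pair is again regular. In both cases Lemma \ref{swap} exchanges the two segments, and conditions (1) and (2) are preserved. This finishes the proof of Proposition \ref{structure}.

\section{The proof of Theorem \ref{example}}

In this section we only record the exponents of a word. Over a local field, words are defined using Jacquet modules.

Let $v$ be one of the two supercuspidal places, and let $\sigma=\tau_v$. The representation $\sigma[\frac12]\rtimes1$ is reducible \cite{Sh}, and its Langlands quotient $J$ has the single word $(-\frac12)$. The representation $\sigma[\frac12]\rtimes J$ has the words $(\frac12,-\frac12)$ and $(-\frac12,\frac12)$ once, and $(-\frac12,-\frac12)$ twice. The unitary representation $Z(\sigma[-\frac12,\frac12])\rtimes1$ has the words $(-\frac12,\frac12)$ and $(-\frac12,-\frac12)$, each twice.

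There is a unique irreducible representation $T^+$ with the word $(-\frac12,-\frac12)$. It has this word twice, and it is a constituent of both representations. Hence
$$Z(\sigma[-\tfrac12,\tfrac12])\rtimes1=T^+\oplus T^-,$$
where $T^-$ has the single word $(-\frac12,\frac12)$ and is not a constituent of $\sigma[\frac12]\rtimes J$.

\subsection{The construction}
The series $E(\tau[-\frac12,\frac12]\rtimes\BC)$ is holomorphic at $s=0$, and the intertwining operator $M(0)$ is an involution. Since $L(1/2,\tau)\neq0$, the term with word $(-\frac12+s,-\frac12-s)$ has a pole at $s=0$. It cancels against the term $(-\frac12-s,-\frac12+s)$ and leaves a nonzero logarithmic term. So the series does not vanish at $s=0$, and $M(0)$ has the eigenvalue $1$ on some irreducible summand $\otimes_vT_v$.

We keep the components at the other places, and let the two supercuspidal components range over $T^\pm$. The four eigenvalues of $M(0)$ have product $1$, so at least two of them equal $1$. We obtain an irreducible automorphic representation $T$ with $T_v=T^-$ at one of the two places $v$. Its only word is $(-\frac12,\frac12)$.

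Now consider $E(\tau[\frac32]\rtimes T)$. Its cuspidal constant term has six terms, obtained by moving the first letter to the right, changing its sign, and moving it back. The five rank one operators have arguments $2,1,\frac32,2,1$. So only the last term, whose word is $(-\frac32,-\frac12,\frac12)$, can have a double pole.

This term does have a double pole. Its unramified factor is $L^S(1+s,\tau\times\tau)^2$ times a function that is holomorphic and nonzero at $s=0$, and the local intertwining operators at $S$ do not vanish at $s=0$. The leading coefficient has only the word $(-\frac32,-\frac12,\frac12)$, so it is square-integrable. Let $\pi$ be an irreducible summand of the span of the leading coefficients. It has the required parameter, and $\pi_v$ embeds in $\sigma[-\frac32]\rtimes T^-$.

\subsection{The local obstruction}
Let $D_t=Z(\sigma[t,t+1])\rtimes J$. The part of the Jacquet module of $D_{1/2}$ with prefix $\sigma[-\frac32]$ has the same constituents as $\sigma[-\frac32]\otimes(\sigma[\frac12]\rtimes J)$. Hence $\pi_v$ is not a constituent of $D_{1/2}$, nor of any other $D_t$.

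We work in the Bernstein block of $\pi_v$, at a sufficiently small level. Let $\mathcal I$ be the annihilator of the family $D_t$ in the Hecke algebra. This algebra is finite over its center, so every simple module killed by $\mathcal I$ is a constituent of some $D_t$. Thus $\mathcal I\pi_v=\pi_v$.

Let $\mathcal S$ be the component of $C_c^\infty(X(F_v))$ in this block. Let $\mathfrak m$ be the maximal ideal of the Bernstein center attached to $\pi_v$. The Jacquet module of $\mathcal S$ along $\GL_2^3$ is filtered by the orbits in the proof of Lemma \ref{unfold}. Since $\sigma$ has no $\mathrm{SL}_2$-invariant functional, the same computation shows that all its words are admissible, up to finite order unramified twists of the single letters.

The orbits with three single letters do not meet $\mathfrak m$. Every other orbit that meets $\mathfrak m$ contributes a finitely generated torsion-free module on the curve $(\sigma[t],\sigma[t+1],\sigma[\frac12])$. Hence $\mathcal S_{\mathfrak m}$ embeds in its generic fiber along this curve. That fiber has finite length. Its constituents are all equal to $D_t$, which is the only irreducible representation with this generic support whose words are admissible. Consequently $z\mathcal I^k\mathcal S=0$ for some $k$ and some central element $z\notin\mathfrak m$.

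Choose $h\in z\mathcal I^k$ that acts nontrivially on $\pi_v$. It kills $C_c^\infty(X(F_v))$. So its adjoint maps every pseudo-Eisenstein series into $\CJ_3$, and therefore $h$ kills $\CA_3$. Hence $\pi\not\subset\CA_3$. This finishes the proof of Theorem \ref{example}.

\end{document}
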